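\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\inv}{^{-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mlog}{m_{\mathrm{log}}}
\newcommand{\mmax}{m_{\mathrm{max}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Katznelson-Tzafriri theorem under arbitrary resolvent growth]
{Rates of decay in the Katznelson-Tzafriri theorem on Hilbert spaces under arbitrary resolvent growth}
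\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a power-bounded operator on a Hilbert space whose spectrum meets the unit circle only at $1$, and suppose that $\|R(e^{i\theta},T)\|\le m(|\theta|)$. Ng and Seifert found the optimal rate of decay of $\|T^n(I-T)\|$ when $m$ has reciprocally positive increase. We remove this hypothesis. Writing $\mmax\inv(n)=\sup_\theta\theta e^{-n/m(\theta)}$ for the rate of decay of normal operators, we prove that $\|T^n(I-T)\|=O(\mmax\inv(cn))$ for every $m$ and every $c\in(0,1)$. We also settle the endpoint case $c=1$. The endpoint estimate holds for all contractions, and more generally for all polynomially bounded operators, but it is false for power-bounded operators. For these the loss is at most $(\log^*n)^\beta$, where $\log^*$ is the iterated logarithm and $\beta<1$ depends on the power bound, and no fixed exponent less than $1$ serves for all operators.
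\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The starting point of this paper is the following result from \cite{KT86}.

\begin{thm}[Katznelson-Tzafriri]\label{thm:KT}
A power-bounded operator $T$ on a Banach space satisfies $\|T^n(I-T)\|\to0$ as $n\to\infty$ precisely when its spectrum contains no point of the unit circle $\TT$ other than possibly $1$.
\end{thm}

The speed of this convergence controls how fast orbits starting in the range of $I-T$ decay; the survey \cite{BS22} describes many applications. If $\sigma(T)\cap\TT$ is empty the decay is exponential, so we assume that $\sigma(T)\cap\TT=\{1\}$. By a \emph{resolvent bound} for $T$ we mean a continuous non-increasing function $m\colon(0,\pi]\to(0,\infty)$ such that $\|R(e^{i\theta},T)\|\le m(|\theta|)$ for $0<|\theta|\le\pi$. Since $1\in\sigma(T)$, any such function satisfies $m(\theta)\ge|1-e^{i\theta}|\inv\ge\theta\inv$. The problem is to find the best rate of decay which can be deduced from knowledge of $m$.

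On general Banach spaces Seifert \cite{Sei16} proved that
\begin{equation}\label{eq:mlog}
\|T^n(I-T)\|=O\big(\mlog\inv(cn)\big),\quad n\to\infty,
\end{equation}
for every $c\in(0,1)$, where $\mlog(\ep)=m(\ep)\log(1+m(\ep)/\ep)$. He also showed that on Hilbert spaces the logarithm may be removed when $m$ is a power, as Borichev and Tomilov \cite{BT10} had done for $C_0$-semigroups. Ng and Seifert \cite[Th.~2.3]{NS20} then obtained
\begin{equation}\label{eq:NS}
\|T^n(I-T)\|=O\big(m\inv(n)\big),\quad n\to\infty,
\end{equation}
on Hilbert spaces whenever $m$ has \emph{reciprocally positive increase}, meaning that there are $c_0,\alpha,\ep_0>0$ such that
\begin{equation}\label{eq:pos_inc}
m(\ep/\tau)\ge c_0\tau^\alpha m(\ep),\quad \tau\ge1,\ 0<\ep\le\ep_0.
\end{equation}
Later work includes Wakaiki's characterisation of decay rates through the resolvent near the circle \cite{Wak} and Arnold's study of polynomial conditions of Ritt-Kreiss type \cite{Arn26}.

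If \eqref{eq:pos_inc} fails then \eqref{eq:NS} may fail even for normal operators \cite[Prop.~4.1]{NS20}. For normal operators, and more generally for quasi-multiplication operators, the relevant function is instead
$$\mmax(\ep)=\max_{\ep\le\theta\le\pi}m(\theta)\log\left(\frac\theta\ep\right),\quad 0<\ep\le\pi.$$
Indeed, such operators satisfy
\begin{equation}\label{eq:endpoint}
\|T^n(I-T)\|=O\big(\mmax\inv(n)\big),\quad n\to\infty,
\end{equation}
with no condition on $m$; see \cite[Th.~5.2]{NS20}. The proof rests on the fact that the norm of $T^n(I-T)$ can be read off from the spectrum. The picture for $C_0$-semigroups is similar. Rozendaal, Seifert and Stahn \cite{RSS19} obtained the analogue of \eqref{eq:NS}, an estimate under milder assumptions on the resolvent growth, and the analogue of \eqref{eq:endpoint} for normal semigroups. To our knowledge the rate for general power-bounded operators on Hilbert spaces and general $m$ has not been determined, even for contractions.

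We determine it here. Our main result, Theorem~\ref{thm:main}, shows that for every power-bounded operator on a Hilbert space and every resolvent bound $m$ we have
$$\|T^n(I-T)\|=O\big(\mmax\inv(cn)\big),\quad n\to\infty,$$
for all $c\in(0,1)$. In Section~\ref{sec:cons} we check that this contains \eqref{eq:NS} and the Hilbert space case of \eqref{eq:mlog}, and that it can improve on both by a power of $n$ along a sequence of times.

The constant $c$ cannot in general be absorbed into the $O$-symbol, so one would like to have \eqref{eq:endpoint} itself. Theorem~\ref{thm:main} gives \eqref{eq:endpoint} for all polynomially bounded operators, and in particular for all contractions. For power-bounded operators it gives
\begin{equation}\label{eq:logstar}
\|T^n(I-T)\|=O\big((\log^*n)^\beta\,\mmax\inv(n)\big),\quad n\to\infty,
\end{equation}
with an explicit $\beta<1$ depending only on $\sup_{k\ge0}\|T^k\|$. Here $\log^*n$ is the number of times one has to take the logarithm of $n$ to reach a number not exceeding $1$. The extra factor is not an artefact of the proof. In Theorem~\ref{thm:counter} we construct, for every $\beta<1$, a power-bounded operator on a Hilbert space for which \eqref{eq:logstar} is false. In particular, \eqref{eq:endpoint} does not hold for all power-bounded operators. Finally, Proposition~\ref{prp:normal} shows that the rate $\mmax\inv(n)$ is attained by a normal contraction for essentially every $m$.

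Our method differs from the one in \cite{NS20, RSS19}, which uses powers of the resolvent. The key step is a frequency-localised form of the weighted Plancherel argument which Helffer and Sj\"ostrand \cite{HS10} and Wei \cite{Wei21} used to quantify the Gearhart-Pr\"uss theorem. We add up the localised pieces by means of square functions, in the manner of McIntosh \cite{McI86}, with an averaging over time related to Peller's estimates for power-bounded operators \cite{Pel82}. The exponent $\beta$ comes from the argument used by Gurarii and Gurarii \cite{GG71} and James \cite{Jam72} for bases in uniformly convex spaces. The counterexample involves a conditional basis of the kind introduced by Babenko \cite{Bab48}. Multipliers on such bases are a familiar source of examples; see in particular \cite{Sch16}, where they produce losses of the form $(\log n)^\beta$ in the functional calculus of Ritt operators.

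All spaces are complex, $\NN=\{1,2,\dots\}$, $\ZZ_+=\NN\cup\{0\}$ and $R(\lambda,T)=(\lambda-T)\inv$. For a continuous, non-increasing and unbounded function $m$ on $(0,\pi]$ we let $m\inv(t)=\inf\{\ep\in(0,\pi]:m(\ep)\le t\}$, $t\ge m(\pi)$. The $j$-fold iterate of the logarithm is $\log^{[j]}$. For a scalar- or vector-valued sequence $f$ on $\ZZ$ we write $\nabla f(k)=f(k)-f(k-1)$ and $\widehat f(s)=\sum_{k}e^{-iks}f(k)$, $|s|\le\pi$, and $\|f\|_2$ is its $\ell^2$-norm. The notation $x\lesssim y$ means that $x\le Cy$ for a constant $C$ whose permitted dependencies are specified as we go.

\section{An optimal upper bound}\label{sec:ub}

Let $m$ be a resolvent bound. The inequality $\mmax(\ep)\le t$ says exactly that $\theta e^{-t/m(\theta)}\le\ep$ for all $\theta\in(0,\pi]$. Hence
\begin{equation}\label{eq:sup}
\mmax\inv(t)=\max_{0<\theta\le\pi}\theta e^{-t/m(\theta)}\ge\frac1{et},\quad t\ge\frac1\pi,
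\end{equation}
where the lower bound comes from taking $\theta=1/t$. For $n\in\NN$ we define
$$\nu(n)=\min\big\{j\in\NN:\log^{[j]}n\le n\,\mmax\inv(n)\big\},$$
so that $\nu(n)\le1+\log^*n$. Recall that $T$ is \emph{polynomially bounded} with constant $M$ if $\|p(T)\|\le M\max_{|z|\le1}|p(z)|$ for all polynomials $p$. By von Neumann's inequality, contractions on Hilbert spaces have this property with $M=1$.

\begin{thm}\label{thm:main}
Let $X$ be a Hilbert space and let $T\in\B(X)$ be a power-bounded operator with $\sigma(T)\cap\TT=\{1\}$. Let $K=\sup_{k\ge0}\|T^k\|$ and let $m$ be any resolvent bound for $T$. Then the following hold for all $n\in\NN$, with a constant $C_K$ depending only on $K$.
\begin{enumerate}
\item[\textup{(i)}] For every $c\in[\frac12,1)$,
$$\|T^n(I-T)\|\le\frac{C_K}{1-c}\,\mmax\inv(cn).$$
\item[\textup{(ii)}] If $T$ is polynomially bounded with constant $M$, then
$$\|T^n(I-T)\|\le C_KM^2\,\mmax\inv(n).$$
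\item[\textup{(iii)}] With $\beta=\frac12\log_2(4-K^{-2})<1$,
$$\|T^n(I-T)\|\le C_K\,\nu(n)^\beta\,\mmax\inv(n).$$
\end{enumerate}
\end{thm}

Smaller values of $c$ are covered by (i) because $\mmax\inv$ is non-increasing. For the rest of this section $T$ and $m$ are as in the theorem, and implicit constants depend only on $K$.

The first of three lemmas says that the part of an orbit with frequencies above $2\theta$ decays at the exponential rate dictated by the resolvent at frequencies above $\theta$. It is important that nothing is lost in the exponent.

\begin{lem}\label{lem:local}
Let $\theta\in(0,1]$, $r>0$ and $n\in\ZZ_+$ be such that $r\le1/m(\theta)$ and $e^{rn}\le(1+n\theta)^2$. Suppose that $a\colon\ZZ\to\CC$ satisfies $|a(k)|\le\theta(1+\theta|k|)^{-6}$ for all $k\in\ZZ$, and that $\widehat a(s)=0$ for $|s|\le2\theta$. Then
$$\bigg\|\sum_{j=0}^\infty a(n-j)T^j\bigg\|\lesssim e^{-rn}.$$
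\end{lem}

\begin{proof}
Fix a unit vector $x$ and let $v(k)=\sum_{j\ge0}a(k-j)T^jx$, $k\in\ZZ$. Since $\sum_k|a(k)|\le2$ we have $\|v(k)\|\le2K$, and moreover
\begin{equation}\label{eq:rec}
v(k)=Tv(k-1)+a(k)x,\quad k\in\ZZ.
\end{equation}
We must show that $\|v(n)\|\lesssim e^{-rn}$, so we may assume that $rn>24$. The hypotheses give $r\le2\theta\le2$. Hence $L=\lceil1/r\rceil$ satisfies $1\le rL\le3$ and $n>8L$.

We first construct a weight. Let $N=n-4L$ and
$$\chi_0(k)=\begin{cases}0,&k\le0,\\ e^{r\min\{k,N\}},&1\le k\le n,\\ e^{rN}(1+r)^{n-k},&k>n,\end{cases}$$
and note that $|\nabla\chi_0(k)|\le r\chi_0(k)$ for $k\ne1$. Let $\kappa$ be the uniform probability distribution on $\{0,\dots,L-1\}$ and set $\chi=\kappa*\kappa*\kappa*\chi_0$. Then $\chi$ is non-negative and summable, it vanishes for $k\le0$, and
\begin{equation}\label{eq:chi1}
|\nabla\chi(k)|\le r\chi(k)\ \text{ for }k>3L,\qquad \chi(k)=e^{rN}\ \text{ for }n-L\le k\le n.
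\end{equation}
On $\ZZ_+$ the non-decreasing function $\mu(k)=e^{r\min\{k,n\}}$ dominates $\chi_0$, and concavity of the logarithm gives $\mu(k)\le(1+\theta k)^2$. We have $\nabla(\kappa*f)(k)=(f(k)-f(k-L))/L$ for any sequence $f$. It follows that
\begin{equation}\label{eq:chi2}
|\nabla\chi(k)|\le r\mu(k),\qquad \chi(k-1)\le\min\{1,rk\}\mu(k),\qquad k\ge1,
\end{equation}
and also that
\begin{equation}\label{eq:chi3}
\|\nabla^3\chi\|_2^2\le(2/L)^6\|\chi_0\|_2^2\lesssim r^6ne^{2rn}.
\end{equation}

Let $f=\chi v$ and $g(k)=f(k)-Tf(k-1)$. Then $\widehat g(s)=(I-e^{-is}T)\widehat f(s)$, and therefore
\begin{equation}\label{eq:high}
r\|\widehat f(s)\|\le\|\widehat g(s)\|,\quad\theta\le|s|\le\pi.
\end{equation}
To deal with the remaining frequencies, write $\chi=\chi^\flat+\chi^\sharp$, where the Fourier transform of $\chi^\flat\in\ell^2(\ZZ)$ agrees with $\widehat\chi$ on $[-\theta,\theta]$ and vanishes elsewhere. By dominated convergence the series $\chi^\flat v=\sum_{j\ge0}\chi^\flat a(\cdot-j)T^jx$ converges in $\ell^2(\ZZ;X)$. The Fourier transform of each term vanishes on $(-\theta,\theta)$, because $\widehat a$ vanishes on $[-2\theta,2\theta]$. Thus $f$ and $\chi^\sharp v$ have the same Fourier transform almost everywhere on $(-\theta,\theta)$. Parseval's theorem, the inequality $|1-e^{-is}|\ge2|s|/\pi$ and \eqref{eq:chi3} now give
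$$r^2\int_{-\theta}^\theta\|\widehat f(s)\|^2\,\dd s\lesssim r^2\|\chi^\sharp\|_2^2\lesssim\frac{r^2}{\theta^6}\|\nabla^3\chi\|_2^2\lesssim r\,\frac{(rn)^7e^{2rn}}{(n\theta)^6}\lesssim r.$$
In the last step we used that $rn\le2\log(1+n\theta)$ and $n\theta\ge12$. Together with \eqref{eq:high} this shows that
\begin{equation}\label{eq:energy}
r^2\|\chi v\|_2^2\le\|g\|_2^2+O(r).
\end{equation}

By \eqref{eq:rec} we have $g(k)=\nabla\chi(k)v(k)+\chi(k-1)a(k)x$. From \eqref{eq:chi2} we obtain
\begin{align*}
\sum_{k\ge1}|\nabla\chi(k)|\chi(k-1)|a(k)|&\le r\sum_{k\ge1}\frac{\theta}{(1+\theta k)^2}\le r,\\
\sum_{k\ge1}\chi(k-1)^2|a(k)|^2&\le r^2\sum_{k\ge1}\frac1{(1+\theta k)^6}\le\frac{r^2}\theta\le2r.
\end{align*}
Hence $\|g\|_2^2\le\|(\nabla\chi)v\|_2^2+O(r)$, and \eqref{eq:energy} becomes
$$\sum_{k\ge1}\big(r^2\chi(k)^2-|\nabla\chi(k)|^2\big)\|v(k)\|^2\le O(r).$$
By \eqref{eq:chi2} the terms with $k\le3L$ contribute at least $-12K^2Lr^2e^{6rL}$, which is $O(r)$. By \eqref{eq:chi1} all other terms are non-negative, and those with $n-L<k\le n$ are equal to $r^2e^{2rN}\|v(k)\|^2$. As $rL\ge1$, one of these $L$ values of $k$ satisfies $\|v(k)\|\lesssim e^{-rN}\lesssim e^{-rn}$. For this $k$, which exceeds $n/2$, iterating \eqref{eq:rec} gives
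$$\|v(n)\|\le K\|v(k)\|+K\sum_{j>k}|a(j)|\lesssim e^{-rn}+(1+n\theta)^{-5}\lesssim e^{-rn},$$
as required.
\end{proof}

We next pass to localisations which are functions of $T$. For $\delta>0$ let
$$E_\delta=\delta R(1+\delta,T),\qquad\Psi_\delta=E_\delta(I-E_\delta).$$
Then $\|E_\delta\|\le K$ and
\begin{equation}\label{eq:abel}
(I-T)E_\delta=\delta(I-E_\delta).
\end{equation}
In particular, $\|\Psi_\delta\|\lesssim\min\{1,\delta\inv\}$. We have $\Psi_\delta=\psi_\delta(T)$, where
\begin{equation}\label{eq:psi}
\psi_\delta(z)=\frac{\delta(1-z)}{(1+\delta-z)^2},\qquad|\psi_\delta(z)|\le\frac{\delta|1-z|}{\delta^2+|1-z|^2},\quad|z|\le1.
\end{equation}
Finally, let $B_\delta(j)=T^j(I-T)\Psi_\delta^2$ for $j\in\ZZ_+$.

\begin{lem}\label{lem:block}
Let $t\ge\frac12$ and $\ep=4e\,\mmax\inv(t)$. Then
$$\|B_\delta(j)\|\lesssim\delta\left(\frac\ep\delta\right)^{j/t},\quad\delta>0,\ 0\le j\le2t.$$
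\end{lem}

\begin{proof}
Let $h(z)=\delta^2(1-z)^3(1+\delta-z)^{-4}$, so that $B_\delta(j)=T^jh(T)$. Fix a smooth function $\phi$ on $[0,\infty)$ which equals $1$ on $[0,2]$ and $0$ on $[4,\infty)$. For $\theta\in\{2^{-l}:l\in\NN\}$ let
$$h_\theta(s)=h(e^{is})\left(\phi\left(\frac{|1-e^{is}|}{2\theta}\right)-\phi\left(\frac{|1-e^{is}|}{\theta}\right)\right).$$
Then $\sum_\theta h_\theta(s)=h(e^{is})$ for all $s$. The smooth periodic function $h_\theta$ is supported where $2\theta\le|1-e^{is}|\le8\theta$, and in particular it vanishes for $|s|\le2\theta$. Since $|1+\delta-e^{is}|^2\ge\delta^2+|1-e^{is}|^2$, Leibniz's rule gives
$$|h_\theta^{(p)}(s)|\lesssim A_\theta\theta^{-p},\quad0\le p\le6,\qquad\text{where}\quad A_\theta=\frac{\delta^2\theta^3}{(\delta+\theta)^4}.$$
Integrating by parts, we find that $h_\theta=CA_\theta\widehat{a_\theta}$, where $C$ is an absolute constant and $|a_\theta(k)|\le\theta(1+\theta|k|)^{-6}$. As $\sum_\theta A_\theta<\infty$, comparing Fourier coefficients yields
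$$B_\delta(j)=C\sum_\theta A_\theta\sum_{k=0}^\infty a_\theta(j-k)T^k.$$

We claim that the inner sum has norm $\lesssim(\ep/\theta)^{j/t}$. This is trivial if $\theta\le\ep$. If $\theta>\ep$, let $r=t\inv\log(\theta/\ep)$. By \eqref{eq:sup} we have $r\le1/m(\theta)$ and $\ep\ge4/t$. Hence $e^{2rt}=(\theta/\ep)^2\le(1+2t\theta)^2$, and by concavity of the logarithm $e^{rj}\le(1+j\theta)^2$ for $0\le j\le2t$. The claim now follows from Lemma~\ref{lem:local}. Thus
$$\|B_\delta(j)\|\lesssim\delta\left(\frac\ep\delta\right)^{j/t}\sum_\theta\frac{(\theta/\delta)^{3-j/t}}{(1+\theta/\delta)^4},$$
and the last sum is at most $\sum_\theta\min\{\theta/\delta,\delta/\theta\}\le4$.
\end{proof}

\begin{lem}\label{lem:square}
For all $x\in X$ and $L\in\NN$ we have
\begin{equation}\label{eq:sq1}
\int_{1/L}^\infty\|T^L\Psi_\delta x\|^2\,\frac{\dd\delta}\delta\lesssim\|x\|^2.
\end{equation}
If $T$ is polynomially bounded with constant $M$, then
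\begin{equation}\label{eq:sq2}
\int_0^\infty\|\Psi_\delta x\|^2\,\frac{\dd\delta}\delta\le16M^2\|x\|^2.
\end{equation}
The same estimates hold for the adjoints of $T^L\Psi_\delta$ and $\Psi_\delta$.
\end{lem}

\begin{proof}
Write $\psi_\delta(z)=\sum_{j\ge0}c_\delta(j)z^j$. The function $\delta/(1+\delta-z)$ and its square are generating functions of probability distributions with means $1/\delta$ and $2/\delta$, and $\psi_\delta$ is their difference. So $\sum_{j>L}|c_\delta(j)|\le3/(L\delta)$ by Markov's inequality. Let $u(k)=T^kx$ for $0\le k<2L$ and $u(k)=0$ otherwise. Then
$$\bigg\|T^k\Psi_\delta x-\sum_{j\ge0}c_\delta(j)u(k+j)\bigg\|\le\frac{3K\|x\|}{L\delta},\quad0\le k<L,$$
and by Parseval's theorem
$$\|T^L\Psi_\delta x\|^2\le\frac{K^2}L\sum_{k=0}^{L-1}\|T^k\Psi_\delta x\|^2\lesssim\frac1L\int_{-\pi}^\pi|\psi_\delta(e^{is})|^2\|\widehat u(s)\|^2\,\dd s+\frac{\|x\|^2}{(L\delta)^2}.$$
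By \eqref{eq:psi} we have $\int_0^\infty|\psi_\delta(e^{is})|^2\,\dd\delta/\delta\le\frac12$, and $\|u\|_2^2\le2LK^2\|x\|^2$. Integrating in $\delta$ gives \eqref{eq:sq1}.

Estimate \eqref{eq:psi} also shows that $\sum_{k\in\ZZ}|\psi_{2^k\delta}(z)|\le4$ for $|z|\le1$. If $T$ is polynomially bounded, it follows that $\|\sum_k\pm\Psi_{2^k\delta}\|\le4M$ for every finite sum and every choice of signs. Averaging over the signs gives $\sum_k\|\Psi_{2^k\delta}x\|^2\le16M^2\|x\|^2$, and integrating over $1\le\delta\le2$ gives \eqref{eq:sq2}. Both arguments apply equally to $T^*$, and $\Psi_\delta^*=\psi_\delta(T^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=cn$ in part (i) and $t=n$ in parts (ii) and (iii), and let $\ep=4e\,\mmax\inv(t)$. Consider the polynomial $\Phi(y)=140\int_0^yu^3(1-u)^3\,\dd u$, for which $\Phi(0)=0$ and $\Phi(1)=1$. We have $\delta\frac{\dd}{\dd\delta}E_\delta=\Psi_\delta$, and $E_\delta\to I$ as $\delta\to\infty$. Hence
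$$I=\Phi(E_\ep)+140\int_\ep^\infty\Psi_\delta^4\,\frac{\dd\delta}\delta.$$
Since $\Phi(0)=0$, it follows from \eqref{eq:abel} that $\|T^n(I-T)\Phi(E_\ep)\|\lesssim\ep$. It therefore suffices to estimate the norm of
$$S=\int_\ep^\infty\Psi_\delta B_\delta(n)\Psi_\delta\,\frac{\dd\delta}\delta.$$

In part (i), Lemma~\ref{lem:block} gives at once
$$\|S\|\lesssim\int_\ep^\infty\left(\frac\ep\delta\right)^{1/c}\dd\delta=\frac{c\,\ep}{1-c}.$$
In parts (ii) and (iii) it gives $\|B_\delta(n)\|\lesssim\ep$ for all $\delta>0$. Thus
$$|\langle Sx,y\rangle|\lesssim\ep\int_0^\infty\|\Psi_\delta x\|\|\Psi_\delta^*y\|\,\frac{\dd\delta}\delta,\quad x,y\in X,$$
and (ii) follows from \eqref{eq:sq2} and the Cauchy-Schwarz inequality.

We turn to (iii). Let $y_0=n\ep$, so that $y_0\ge4$, and let $y_{i+1}=e^{y_i}$ and $\delta_i=y_i/n$ for $i\ge0$. Let $J\in\ZZ_+$ be minimal such that $y_J\ge n$. Then $J\le\nu(n)$. For integers $0\le a\le b\le J$ put
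$$S_{a,b}=\int_{\delta_a}^{\delta_b}\Psi_\delta B_\delta(n)\Psi_\delta\,\frac{\dd\delta}\delta.$$
Since $\delta_J\ge1$ and $\|\Psi_\delta\|\lesssim\delta\inv$, we have $\|S-S_{0,J}\|\lesssim\ep$. It remains to show that $\|S_{0,J}\|\lesssim J^\beta\ep$.

Let $0\le i<J$ and $L=\lceil n/y_i\rceil$. As $4\le y_i<n$, we have $1/\delta_i\le L\le2n/y_i\le n/2$. For $\delta_i\le\delta\le\delta_{i+1}$ we have $1\le\delta/\ep\le e^{y_i}$, so Lemma~\ref{lem:block} yields
$$\|B_\delta(n-2L)\|\lesssim\ep\left(\frac\delta\ep\right)^{2L/n}\le e^4\ep.$$
The integrand in $S_{i,i+1}$ equals $T^L\Psi_\delta B_\delta(n-2L)T^L\Psi_\delta$. Arguing as in part (ii), but with \eqref{eq:sq1} in place of \eqref{eq:sq2}, we obtain
\begin{equation}\label{eq:group}
\|S_{i,i+1}\|\lesssim\ep,\quad0\le i<J.
\end{equation}

This already gives $\|S_{0,J}\|\lesssim J\ep$. To lower the exponent, let
$$M_k=\max\big\{\|S_{a,b}\|:0\le a\le b\le J,\ b-a\le2^k\big\},\quad k\in\ZZ_+.$$
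Given $a\le b$ with $b-a\le2^{k+1}$, choose $i\in[a,b]$ with $i-a\le2^k$ and $b-i\le2^k$, and let $E=E_{\delta_i}$. By \eqref{eq:abel},
$$(I-E)\Psi_\delta=\frac\delta{\delta_i}E(I-E_\delta)^2,\qquad E\Psi_\delta=\frac{\delta_i}\delta(I-E)E_\delta^2.$$
Integrating, we find that $\|(I-E)S_{a,i}\|+\|ES_{i,b}\|\le C_1\ep$, where $C_1$ depends only on $K$. Let $x$ be a unit vector, $u=S_{a,i}x$ and $v=S_{i,b}x$. From $u=E(u-v)+(I-E)u+Ev$ we get $\|u\|\le K\|u-v\|+C_1\ep$, and hence
$$\|u-v\|^2\ge K^{-2}\|u\|^2-2C_1\ep\|u\|.$$
The parallelogram law now gives
$$\|u+v\|^2\le(4-K^{-2})M_k^2+2C_1\ep M_k\le(2^\beta M_k+C_1\ep)^2.$$
As $2^\beta\ge\sqrt3$, it follows that $M_{k+1}+2C_1\ep\le2^\beta(M_k+2C_1\ep)$. By \eqref{eq:group} we have $M_0\lesssim\ep$, so $M_k\lesssim2^{k\beta}\ep$ for all $k$. Thus $\|S_{0,J}\|\lesssim J^\beta\ep$, and the proof is finished.
\end{proof}

\section{Consequences and an example}\label{sec:cons}

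Let us first recover the earlier estimates. Suppose that \eqref{eq:pos_inc} holds and let $\ep=m\inv(n)$ with $n$ large, so that $m(\ep)=n$ and $\ep\ge1/n$. For $\ep\le\theta\le\ep_0$ we have $n/m(\theta)\ge c_0(\theta/\ep)^\alpha$, and hence $\theta e^{-n/(2m(\theta))}=O(\ep)$ uniformly in $\theta$. The same bound is trivial for $\theta\le\ep$, and for $\theta\ge\ep_0$ the left-hand side is exponentially small in $n$. By \eqref{eq:sup} we obtain $\mmax\inv(n/2)=O(m\inv(n))$, so Theorem~\ref{thm:main}(i) implies \eqref{eq:NS}. For arbitrary $m$ and small $\ep$ we have $\mmax(\ep)\le m(\ep)\log(\pi/\ep)\le\frac34\mlog(\ep)$. Hence $\mmax\inv(3n/4)\le\mlog\inv(n)$ for large $n$, and we also recover \eqref{eq:mlog} on Hilbert spaces.

The factor $\nu(n)$ can be unbounded only if $m$ repeatedly comes extremely close to the smallest possible order of growth.

\begin{cor}\label{cor:endpoint}
In the setting of Theorem~\ref{thm:main}, suppose that there are $k\in\NN$ and $b>0$ such that $m(\theta)\ge b\,\theta\inv\log^{[k]}(1/\theta)$ for all sufficiently small $\theta$. Then $\|T^n(I-T)\|=O(\mmax\inv(n))$ as $n\to\infty$.
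\end{cor}

\begin{proof}
Let $\theta_n=\frac b2n\inv\log^{[k]}n$. For large $n$ we have $m(\theta_n)\ge n$, so by \eqref{eq:sup}
$$n\,\mmax\inv(n)\ge n\theta_n/e\ge\log^{[k+1]}n.$$
Thus $\nu(n)\le k+1$ for large $n$, and Theorem~\ref{thm:main}(iii) applies.
\end{proof}

One can always apply \eqref{eq:NS} to a majorant of $m$ which has reciprocally positive increase. The following example shows how much may be lost in doing so.

\begin{ex}\label{ex:flat}
Let $\theta_1=\frac12$, $\theta_{k+1}=e^{-1/\theta_k}$ and $M_k=\theta_{k+1}^{-2}$. Let $m=M_k$ on $[\theta_{k+1},\theta_k/2]$ for $k\ge1$, let $m=M_1$ on $[\theta_1/2,\pi]$, and interpolate linearly on the remaining intervals. Then $m(\theta)\ge\theta^{-2}/4$, so Corollary~\ref{cor:endpoint} applies to every power-bounded Hilbert space operator with this resolvent bound. Let $n_k=\lceil M_k/\theta_k\rceil$, noting that $\log n_k\sim\log M_k=2/\theta_k$. By \eqref{eq:sup} we have $\mmax\inv(n_k)\le\pi\theta_{k+1}$, and therefore
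$$\|T^{n_k}(I-T)\|=O\bigg(\Big(\frac{\log n_k}{n_k}\Big)^{1/2}\bigg),\quad k\to\infty.$$
On the other hand, $\mlog(\theta_k/2)\ge2M_k/\theta_k>n_k$, so the bound in \eqref{eq:mlog} is at least of order $1/\log n_k$. If a majorant $\widetilde m\ge m$ satisfies \eqref{eq:pos_inc}, then $\widetilde m(\theta_k/(2\tau))>n_k$ for large $k$ when $c_0\tau^\alpha=2/\theta_k$. So $\widetilde m\inv(n_k)$ is at least of order $(\log n_k)^{-1-1/\alpha}$. At the times $n_k$ the earlier results thus give only logarithmic decay.
\end{ex}

\section{Necessity of the iterated logarithm}\label{sec:counter}

We now show that polynomial boundedness cannot be omitted from part (ii) of Theorem~\ref{thm:main}, and that the exponent in part (iii) has to approach $1$ as $K\to\infty$. We make no claim that our value of $\beta$ is optimal for a given $K$.

\begin{thm}\label{thm:counter}
For every $\alpha\in(0,1)$ there is a power-bounded operator $T$ on a separable Hilbert space such that $\sigma(T)\cap\TT=\{1\}$ and
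$$\limsup_{n\to\infty}\frac{\|T^n(I-T)\|}{(\log^*n)^\alpha\,\mmax\inv(n)}>0,$$
where $m(\ep)=\max_{\ep\le|\theta|\le\pi}\|R(e^{i\theta},T)\|$ is the minimal resolvent bound for $T$.
\end{thm}

The idea is to place one block at each of the scales $\delta_i$ from the proof of Theorem~\ref{thm:main}(iii), and to couple the blocks through a conditional basis. Coupling increases the norm of the resolvent by a constant factor, which we cannot afford. We compensate by adding damping in the coupled direction of each block. The orbit starting in that direction leaves it almost immediately and returns only at time $n$, so it barely feels the extra damping.

\begin{proof}
In this proof implicit constants may depend on $\alpha$.

\emph{Step 1: A conditional basis.} Let $w(t)$ be the multiple of $|\tan(t/2)|^\alpha$ with $\int_{-\pi}^\pi w(t)\,\dd t=1$. For $J\in\NN$ and $a\in\CC^J$ let
$$\|a\|_w^2=\int_{-\pi}^\pi\bigg|\sum_{j=1}^Ja_je^{ijt}\bigg|^2w(t)\,\dd t.$$
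The weight $w$ behaves like $|t|^\alpha$ near $0$ and like $(\pi-|t|)^{-\alpha}$ near $\pm\pi$, so it satisfies the Muckenhoupt $A_2$ condition. By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW73}, the Riesz projection is bounded on $L^2(w)$ for such weights. Hence there is $\Lambda\ge1$, independent of $J$, such that the coordinate projection onto any interval of indices has norm at most $\Lambda$ with respect to $\|\cdot\|_w$. In particular, $|a_j|\le\Lambda\|a\|_w$. The sum $|\sum_{j=1}^Je^{ijt}|$ is at most $\min\{J,\pi/|t|\}$, and it is at least $J/2$ for $|t|\le1/J$. Multiplying the coefficients by $(-1)^j$ translates it by $\pi$. Consequently
\begin{equation}\label{eq:cond}
\|(1)_{j=1}^J\|_w\lesssim J^{(1-\alpha)/2},\qquad\|((-1)^j)_{j=1}^J\|_w\gtrsim J^{(1+\alpha)/2}.
\end{equation}

\emph{Step 2: The operator.} Choose numbers $s_j>0$ with
$$e^{is_j}=(-1)^j,\qquad e^{s_j}\le s_{j+1}\le e^{s_j}+2\pi,\qquad j\in\NN,$$
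and let $r_j=\log s_j$, $d_j=\lceil r_j^4\rceil$ and $n_J=\lceil s_{J+1}\rceil$. We take $s_1$ so large that for all $j$
\begin{equation}\label{eq:large}
r_j\ge2,\quad 2\Lambda^2r_j+1\le d_j\le\frac{s_j}{16},\quad20\Lambda r_j^2\le s_j,\quad e^{s_j}\ge16s_j^2.
\end{equation}
Note that $r_{j+1}\ge s_j$ and $s_{j+1}\ge16s_j$. Moreover, $s_{j+1}+1\le e^{s_j+1}$, so
\begin{equation}\label{eq:height}
\log^*n_J\le J+O(1).
\end{equation}

Let $H_j=\CC^{d_j}$. We write $|\cdot|$ for the Euclidean norm on $H_j$ and for the associated operator norm. Let $e_j=d_j^{-1/2}(1,\dots,1)\in H_j$, let $P_j$ be the orthogonal projection onto $\CC e_j$, and let $W_j=I+\gamma P_j$, where $\gamma=\Lambda^2-1$. Let $X_J$ be the space $H_1\oplus\dots\oplus H_J$ with the Hilbert space norm
$$\|x\|^2=\sum_{j=1}^J|x_j-P_jx_j|^2+\big\|(\langle x_j,e_j\rangle)_{j=1}^J\big\|_w^2.$$
Each $H_j$ embeds isometrically in $X_J$, the coordinate projection onto any interval of summands has norm at most $\Lambda$, and
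\begin{equation}\label{eq:quot}
|W_j^{-1/2}x_j|^2=|x_j-P_jx_j|^2+\Lambda^{-2}|\langle x_j,e_j\rangle|^2\le\|x\|^2,\quad x\in X_J.
\end{equation}

Fix $J$ and write $n=n_J$, so that $n\ge s_j^2$ for $1\le j\le J$. For these $j$ define operators on $H_j$ by
$$U_j=\operatorname{diag}\big(e^{i(s_j+2\pi l)/n}\big)_{l=0}^{d_j-1},\qquad D_j=I-\frac{r_j}nW_j,\qquad T_j=D_j^{1/2}U_jD_j^{1/2}.$$
Here $\frac12\le D_j\le1-r_j/n$, so $|T_j|\le1-r_j/n$. Furthermore, by \eqref{eq:large},
\begin{equation}\label{eq:near}
|n(T_j-I)-is_j|\le2\Lambda^2r_j+2\pi d_j+\frac{s_j^2}{2n}\le8d_j\le\frac{s_j}2.
\end{equation}
Let $T^{(J)}=T_1\oplus\dots\oplus T_J\in\B(X_J)$. We define $T$ to be the operator $\bigoplus_JT^{(J)}$ on the orthogonal direct sum of the spaces $X_J$.

\emph{Step 3: Power-boundedness.} Fix $J$ and $k\in\NN$, let $\tau=k/n_J$, and let $j_0$ be the number of indices $j\le J$ with $\tau s_j\le1$. For $j\le j_0$ we have $|T_j^k-I|\le2\tau s_j$ by \eqref{eq:near}, and these numbers sum to at most $4$. For $j=j_0+1$ we use $|T_j^k|\le1$. For $j\ge j_0+2$ we have
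$$|T_j^k|\le e^{-\tau r_j}\le e^{-\tau s_{j-1}}\le\exp(-16^{j-j_0-2}),$$
and these numbers sum to at most $1$. Comparing $(T^{(J)})^k$ with the projection onto the first $j_0$ summands, we see that its norm is at most $7\Lambda$. So $T$ is power-bounded.

\emph{Step 4: The resolvent.} Fix $J$, let $n=n_J$ and $\lambda=e^{i\theta}$ with $0<|\theta|\le\pi$, and put $q=n|\lambda-1|$. For $\xi\in H_j$ we have $|\langle T_j\xi,\xi\rangle|\le\langle D_j\xi,\xi\rangle$, and hence
$$\frac{r_j}n|W_j^{1/2}\xi|^2\le\re\langle(\lambda-T_j)\xi,\lambda\xi\rangle\le|W_j^{-1/2}(\lambda-T_j)\xi|\,|W_j^{1/2}\xi|.$$
Since $W_j\ge I$, it follows from this and \eqref{eq:quot} that
\begin{equation}\label{eq:resonant}
|R(\lambda,T_j)x_j|\le\frac n{r_j}\|x\|,\quad x\in X_J.
\end{equation}
Note that there is no factor $\Lambda$ here. From \eqref{eq:near} we also obtain
$$\Big|R(\lambda,T_j)-\frac1{\lambda-1}\Big|\le\frac{4ns_j}{q^2}\ \text{ if }q\ge4s_j,\qquad|R(\lambda,T_j)|\le\frac{4n}{s_j}\ \text{ if }q\le\frac{s_j}4.$$
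The indices $j$ with $q\ge4s_j$ form an interval. Summing geometric series, we find that the blocks of these two kinds together contribute at most $5\Lambda n/q$ to the norm of $R(\lambda,T^{(J)})$. At most one index is left over, and to it we apply \eqref{eq:resonant}. Setting $C_0=20\Lambda$, we conclude that one of the following holds.
\begin{enumerate}[(a)]
\item There is no index left over, and $\|R(e^{i\theta},T^{(J)})\|\le C_0/|\theta|$.
\item There is $j\le J$ with $s_j/4<q<4s_j$. Then $n_J|\theta|\le2\pi s_j$ and, by \eqref{eq:large},
$$\|R(e^{i\theta},T^{(J)})\|\le n_J\bigg(\frac1{r_j}+\frac{20\Lambda}{s_j}\bigg)\le\frac{n_J}{r_j-1}.$$
\end{enumerate}

We claim that for all $J,J'\in\NN$ we have
\begin{equation}\label{eq:claim}
\|R(e^{i\theta},T^{(J')})\|\le\frac{n_J}{\log(n_J|\theta|/C_0)},\quad\frac{C_0}{n_J}<|\theta|\le\pi.
\end{equation}
If (a) holds for $T^{(J')}$, this follows from the inequality $\log y\le y$. Suppose that (b) holds for $T^{(J')}$. If $J'=J$, then $\log(n_J|\theta|/C_0)\le r_j+\log(\pi/10)\le r_j-1$, which gives \eqref{eq:claim}. If $J'<J$, the left-hand side of \eqref{eq:claim} is at most $n_{J'}\le s_J+1\le n_J/\log n_J$, which again suffices. The case $J'>J$ cannot occur, since it would force
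$$|\theta|\le\frac{2\pi s_{J'}}{n_{J'}}\le\frac{2\pi}{s_{J+1}}<\frac{C_0}{n_J}.$$

It follows from \eqref{eq:claim} that $\sigma(T)\cap\TT\subseteq\{1\}$. By \eqref{eq:near} we have $\|T^{(J)}-I\|\le4\Lambda s_J/n_J\to0$, so $1\in\sigma(T)$. Moreover, \eqref{eq:claim} shows that $m(\theta)\le n_J/\log(n_J\theta/C_0)$ for $\theta>C_0/n_J$. By \eqref{eq:sup},
\begin{equation}\label{eq:small}
\mmax\inv(n_J)\le C_0/n_J,\quad J\in\NN.
\end{equation}

\emph{Step 5: The lower bound.} Fix $j\le J$, let $n=n_J$, and drop the index $j$ from $T_j$, $U_j$, $P_j$, $r_j$ and $d_j$ until the estimate \eqref{eq:return} below. We may write $T=\rho V$, where $\rho=1-r/n$, $V=QUQ$ and $Q=I-\eta P$ with $0\le\eta\le\min\{1,2\gamma r/n\}$. The sequence $c_k=|\langle U^ke_j,e_j\rangle|=d\inv|\sum_{l=0}^{d-1}e^{2\pi ikl/n}|$ has period $n$, and $\sum_{k=0}^{n-1}c_k^2=n/d$ because $d\le n$. We have $|V|\le1$ and $V-U=QU(Q-I)+(Q-I)U$. Telescoping and the Cauchy-Schwarz inequality give
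$$|V^ne_j-U^ne_j|\le\sum_{k=0}^{n-1}|(V-U)U^ke_j|\le\eta\sum_{k=0}^{n-1}(c_k+c_{k+1})\le\frac{2\eta n}{\sqrt d}\le\frac{4\gamma}r.$$
Now $U^n=(-1)^jI$ and $s_j\rho^n=1+O(r^2/n)$, while both $r^2/n$ and $d/s_j$ are $O(1/r)$. Combining these facts with \eqref{eq:near}, we obtain
\begin{equation}\label{eq:return}
|nT_j^n(T_j-I)e_j-i(-1)^je_j|\lesssim\frac1{r_j},\quad1\le j\le J.
\end{equation}

Let $x=e_1+\dots+e_J\in X_J$. Since $\sum_jr_j\inv<\infty$, it follows from \eqref{eq:cond} and \eqref{eq:return} that for large $J$
$$n_J\|T^{n_J}(I-T)x\|\gtrsim J^{(1+\alpha)/2}\gtrsim J^\alpha\|x\|.$$
In view of \eqref{eq:height} and \eqref{eq:small}, this proves the theorem.
\end{proof}

\section{Normal operators}\label{sec:normal}

It remains to see that $\mmax\inv$ is the right function for each individual $m$. For quasi-multiplication operators and their minimal resolvent bounds, \cite[Th.~5.2(ii)]{NS20} gives, under a mild condition on the spectrum, a lower bound in terms of $\mmax\inv(cn)$ with $c>1$. We need an example with $c=1$ for a prescribed $m$. Recall that $|1-e^{i\theta}|m(\theta)\ge1$ for every resolvent bound, so the assumption below excludes only a borderline case.

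\begin{prp}\label{prp:normal}
Let $m\colon(0,\pi]\to(0,\infty)$ be continuous and non-increasing, and suppose that $b=\inf_{0<\theta\le\pi}|1-e^{i\theta}|m(\theta)>1$. Then there is a normal contraction $T$ with $\sigma(T)\cap\TT=\{1\}$ for which $m$ is a resolvent bound and
$$\liminf_{n\to\infty}\frac{\|T^n(I-T)\|}{\mmax\inv(n)}>0.$$
\end{prp}

\begin{proof}
Choose $\eta\in(0,\frac12)$ with $b(1-\eta)^{1/2}(1-\pi\eta/2)\ge1$. Let $T$ be multiplication on $L^2(0,\eta)$ by the function
$$\lambda(\vartheta)=\left(1-\frac1{m(\vartheta)}\right)e^{i\eta\vartheta},\quad0<\vartheta\le\eta.$$
Then $1-\eta\le|\lambda(\vartheta)|<1$, and $\sigma(T)$ consists of the values of $\lambda$ together with the point $1$. If $0<|\theta|\le\vartheta$, then $|e^{i\theta}-\lambda(\vartheta)|\ge1/m(\vartheta)\ge1/m(|\theta|)$. If $\vartheta\le|\theta|\le\pi$, then
$$|e^{i\theta}-\lambda(\vartheta)|\ge|\lambda(\vartheta)|^{1/2}|e^{i\theta}-e^{i\eta\vartheta}|\ge(1-\eta)^{1/2}\Big(1-\frac{\pi\eta}2\Big)|1-e^{i\theta}|\ge\frac1{m(|\theta|)}.$$
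Since $\|R(e^{i\theta},T)\|=1/\dist(e^{i\theta},\sigma(T))$, the function $m$ is a resolvent bound for $T$.

Let $\vartheta_n$ be a point at which the maximum in \eqref{eq:sup} is attained for $t=n$. The lower bound in \eqref{eq:sup} gives $n/m(\vartheta_n)\le\log(\pi en)$. Hence $\vartheta_n\to0$ and $n/m(\vartheta_n)^2\to0$, so that $|\lambda(\vartheta_n)|^n\sim e^{-n/m(\vartheta_n)}$. For large $n$ we have $|1-\lambda(\vartheta_n)|\ge\eta\vartheta_n/2$, and therefore
$$\|T^n(I-T)\|\ge|\lambda(\vartheta_n)|^n|1-\lambda(\vartheta_n)|\ge\frac\eta4\,\mmax\inv(n),$$
as required.
\end{proof}

Thus for every $m$ as in Proposition~\ref{prp:normal}, the slowest possible decay among Hilbert space contractions with resolvent bound $m$ is exactly of order $\mmax\inv(n)$. If $m$ also satisfies the condition of Corollary~\ref{cor:endpoint}, the same is true among all power-bounded operators on Hilbert spaces.

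Finally, the range of $c$ in Theorem~\ref{thm:main}(i) is the largest possible. The value $c=1$ is ruled out by Theorem~\ref{thm:counter}, and values $c>1$ fail already for normal operators. Indeed, Proposition~\ref{prp:normal} applies to the function $m$ of Example~\ref{ex:flat}. For $n=\lceil n_k/c\rceil$ we have $\mmax\inv(cn)\le\pi\theta_{k+1}$, whereas $\mmax\inv(n)\ge\frac12\theta_ke^{-n/M_k}$, which is of the much larger order $\theta_k\theta_{k+1}^{1/c}$.

\end{document}
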